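\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pc}{P_{\mathrm{CSI}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\du}{\,\mathrm{d}}
\newcommand{\qh}{\hat q}
\newcommand{\gh}{\hat\gamma}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}
\title{Exact Bit Allocation Laws for Multi-User Channel Feedback Quantization: Arbitrary Codebooks and Precoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the high-resolution performance limit of a limited-feedback multi-user downlink with linear precoding. A base-station with $M$ antennas serves $K$ users, who quantize their channels separately and share $B$ feedback bits. The average power is minimized under signal-to-interference-plus-noise ratio (SINR) targets and outage constraints. Khoshnevis and Yu posed this problem and optimized an approximate upper bound for product codebooks with zero-forcing beams. Here no structure is imposed on the codebooks, the beams, or the outage regions. We prove that the minimum power exceeds its perfect-information value by $(C+o(1))2^{-B/(Kd)}$, where $d=M$ for real channels and $d=2M-1$ for complex channels. The constant $C$ is positive and is given by Zador-type integrals, which also determine each user's optimal number of bits up to $o(1)$. Product codebooks attain the optimal order, and to do so they must use $d-1$ direction bits per magnitude bit. For Rayleigh fading with $K=M$, high SINR targets $\gamma_k$, and small outage targets, the optimal share of user $k$ is $B/M+\log(\gamma_k/\bar\gamma)$, where $\bar\gamma$ is the geometric mean of the targets. The error is bounded for complex channels. It is doubly logarithmic for real channels, provided that the outage targets are not extremely unequal. To this accuracy, and in contrast with the earlier law, a stricter outage target does not call for more bits.
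\end{abstract}

\section{Introduction}

A multiple-antenna base-station can serve several users at once if it knows their channels well enough to keep their streams apart. When this channel state information (CSI) arrives over a rate-limited feedback link, additional power is needed to protect the users against quantization error.

Two design questions follow. How much additional power is unavoidable with $B$ feedback bits, and how should the bits be divided? The analysis of a particular architecture gives only an upper bound for the first question, and its answer to the second may be an artifact of the architecture. This paper answers both questions, as $B\to\infty$, over all quantizers and all linear precoders.

\subsection{Related Work}

Jindal \cite{jindal} finds the feedback rate at which zero-forcing retains the multiplexing gain. The division of bits among users or channels is studied, for specified beamforming schemes, in \cite{clerckx,bhagavatula}. Recent work includes rate-loss upper bounds for non-orthogonal access \cite{shen} and rate-distortion limits for channel reconstruction \cite{park}.

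The closest work is that of Khoshnevis and Yu \cite{KY}, whose single-user counterpart is \cite{KYsingle}. They formulate the problem considered here with $K=M$, and then restrict it to magnitude-direction product codebooks, zero-forcing beams, and outage regions fixed in advance. For real channels, minimizing an approximate upper bound on the power gives them the law \cite[Thm.~4 and Cor.~1]{KY}
\begin{equation}\label{old}
B_k=\frac BM+M\log\frac{\gamma_k}{\bar\gamma}+(2M-1)\log\frac{\bar q}{q_k}.
\end{equation}
Here $q_k$ is the outage target of user $k$, and bars denote geometric means. They also obtain $M-1$ direction bits per magnitude bit, and an excess power of order at most $2^{-B/M^2}$ relative to zero-forcing with perfect CSI \cite[Thm.~6]{KY}. We know of no earlier converse for this problem, and of no earlier rate of convergence to the true perfect-CSI optimum.

Our constants have the form familiar from Zador's theorem \cite{zador,bucklew,graf}. High-resolution theory is applied to feedback systems in \cite{zheng}, to separately quantized sources in \cite{misra}, to goal-oriented quantization in \cite{zou}, and to Bregman divergences in \cite{boutoille}. From this literature we take localization to small cubes, H\"older's inequality for the density of cells, and a separate quantizer for the tail. The reduction to one weighted problem per encoder is in the spirit of \cite{misra}. These results do not apply directly, because our loss jumps at the SINR threshold. It is of first order in the cell size and depends on the extreme points of the cells.

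\subsection{System Model}

Let $\F$ be $\R$ or $\mathbb C$, and put $\beta=1$ or $\beta=2$ accordingly. There are $M\ge2$ antennas and $K\ge2$ single-antenna users, with channels $H=(h_1,\dots,h_K)$, $h_k\in\F^M$, and unit noise power. A precoder $V=[v_1,\dots,v_K]$ uses power $\|V\|^2$. Define
\[
c_k(V,h)=\frac{|h^*v_k|^2}{\gamma_k}-\sum_{l\ne k}|h^*v_l|^2-1 .
\]
User $k$ is \emph{served}, that is, has SINR at least $\gamma_k>0$, if $c_k(V,h_k)\ge0$. Otherwise it is in outage.

\noindent\emph{Assumptions:}
\begin{itemize}
\item[A1.] The channels are independent. They need not be identically distributed or isotropic.
\item[A2.] Each $h_k$ has an almost everywhere positive density, and $\E|h_k|^3<\infty$.
\item[A3.] The outage targets satisfy $0<q_k<1$, and some perfect-CSI precoder of finite average power has outage probabilities strictly below them. This is automatic for $K\le M$: use zero-forcing, and stay silent when it needs too much power.
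\end{itemize}
The SINR does not depend on the sign or phase of $h_k$. Let $x_k$ be $h_k$ multiplied by the unit scalar that makes its first entry positive. Then $x_k$ has a density $f_k$, positive almost everywhere, on
\[
X=(0,\infty)\times\F^{M-1}\subset\R^d,\qquad d=\beta(M-1)+1 .
\]

\subsection{Problem Formulation}

A \emph{scheme} consists of a partition of each user's channel space into at most $N_k$ Borel cells, and a precoder that is a function of the $K$ cell indices. Write $B_k=\log N_k$. The design problem of \cite[Sec.~III]{KY} is
\begin{equation}\label{problem}
P(B)=\inf\Big\{\E\|V\|^2:\ \prod_kN_k\le2^B,\quad \Pr[c_k(V,h_k)<0]\le q_k\ \text{ for all }k\Big\}.
\end{equation}
A scheme is \emph{feasible} if it meets the outage constraints. Let $\Pc$ be the same infimum when $V$ may be any Borel function of $H$.

\subsection{Proposed Approach}

We attach a price to each user's outage and measure a scheme by its regret relative to the best perfect-CSI decision. The beamforming multipliers split this regret into one nonnegative term per user. Each term is then reduced to a partition problem in $\R^d$. This gives the following results.
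\begin{itemize}
\item[1.] There are constants $0<C_k<\infty$, with geometric mean $\bar C$, such that
$P(B)=\Pc+(K\bar C+o(1))2^{-B/(Kd)}$.
\item[2.] Every asymptotically optimal design has $B_k=B/K+d\log(C_k/\bar C)+o(1)$.
\item[3.] Product codebooks attain the order $2^{-B/(Kd)}$, and the magnitude-direction split of \cite{KY} is necessary for them to do so.
\item[4.] The law \eqref{old} does not carry over to \eqref{problem}. For Rayleigh fading, in the range of Theorem~\ref{rayleigh}, its coefficients $M$ and $2M-1$ must be replaced by $1$ and $0$.
\end{itemize}

\subsection{Organization of the Paper}

Section~\ref{perfect} treats perfect CSI. Section~\ref{regions} defines the constants $C_k$. Section~\ref{fixed} designs the precoder for given codebooks. Section~\ref{laws} gives the converse and the bit allocation laws, and Section~\ref{conclusion} concludes. The longer proofs are in the Appendix.

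\emph{Notations:} Logarithms are to base 2, and $[K]=\{1,\dots,K\}$. We write $\ip ab=\operatorname{Re}a^*b$, and $\|\cdot\|$ is the Frobenius norm. The symbol $|\cdot|$ denotes the length of a vector or the Lebesgue measure of a set. Unsubscripted $c,C$ are positive constants that may change from line to line. The relations $\lesssim$ and $\asymp$ hide such constants.

\section{Multi-User System with Perfect CSI: Optimal Outage Regions}\label{perfect}

For $A\subset[K]$, let $p_A(H)\in[0,\infty]$ be the least power that serves all users in $A$. The first lemma is a form of standard beamforming duality \cite{rashid,wiesel,yulan}.

\begin{lemma}\label{beam}
The function $p_A$ is continuous as a map into $[0,\infty]$. Where it is finite, the minimizer $V$ is unique up to column phases and has $c_k(V,h_k)=0$ for $k\in A$. There are unique multipliers $\mu_k$, positive on $A$ and zero elsewhere, such that
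\begin{equation}\label{kkt}
Z_l:=I+\sum_j\mu_jh_jh_j^*-(1+\gamma_l^{-1})\mu_lh_lh_l^*\succeq0,\qquad Z_lv_l=0 .
\end{equation}
The $\mu_l$ and $v_lv_l^*$ are continuous in $H$, and $p_A=\sum_k\mu_k$. Every precoder $V'$ satisfies
\begin{equation}\label{split}
\|V'\|^2\ge p_A(H)+\sum_k\mu_kc_k(V',h_k).
\end{equation}
For small $s\in\R^A$ there is a smooth family $V(s)$ with $V(0)=V$, $c_k(V(s),h_k)=s_k$ for $k\in A$, and $\|V(s)\|^2=p_A+\sum_{k\in A}\mu_ks_k$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app-perfect}.
\end{IEEEproof}

As in the theory of outage capacity \cite{caire,li}, the served set is chosen by pricing outage. For $\lambda\in[0,\infty)^K$ put
\begin{equation}\label{lagr}
\ell_\lambda(H)=\min_A\Big[p_A(H)+\sum_{k\notin A}\lambda_k\Big],\qquad
\mathcal D(\lambda)=\E\,\ell_\lambda(H)-\sum_k\lambda_kq_k .
\end{equation}

\begin{lemma}\label{prices}
The concave function $\mathcal D$ has a unique maximizer $\lambda$. Its entries are positive, and $\mathcal D(\lambda)=\Pc$. For this $\lambda$, the minimizing set $A(H)$ in \eqref{lagr} is almost surely unique, and $\Pr[k\notin A(H)]=q_k$. If $k\in A(H)$, then $|h_k|^2\ge\gamma_k/\lambda_k$.
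\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app-perfect}.
\end{IEEEproof}

From now on $\lambda$ is this maximizer and $\Lambda=\sum_k\lambda_k$. Call $H$ \emph{regular} if $A(H)$ is unique. The regular channels form an open set of probability one, on which $A(H)$ is locally constant. Define the \emph{regret}
\[
R(V,H)=\|V\|^2+\sum_k\lambda_k\mathbf 1[c_k(V,h_k)<0]-\ell_\lambda(H)\ \ge0 .
\]
By Lemma~\ref{prices}, every feasible scheme satisfies
\begin{equation}\label{regret}
\E\|V\|^2-\Pc\ge\E R .
\end{equation}

For regular $H$, take $V$ and $\mu_k$ from Lemma~\ref{beam} with $A=A(H)$. The \emph{sensitivity} of user $k$ is
\begin{equation}\label{sens}
G_k=\mu_k\nabla_hc_k(V,h_k)=2\mu_k\big((1+\gamma_k^{-1})v_kv_k^*-VV^*\big)h_k .
\end{equation}
It satisfies $h_k^*G_k=2\mu_k$. Evaluate it at $h_k=x_k$ and let $g_k(H)$ be its orthogonal projection on $\R^d$. Set $g_k=0$ at channels that are not regular. Since $\mu_k$ and $\|V\|^2$ are at most $\Lambda$, we have $|g_k|\le C|x_k|$.

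\section{Channel Quantization Regions: General Form}\label{regions}

User $k$ does not know the other channels, so it sees its sensitivity as a random vector. Let $\nu_{k,x}$ be the law of $g_k$ when $x_k=x$ is fixed and the other channels are random.

For a probability measure $\nu$ of bounded support on $\R^d$, a bounded set $S$, and $x\in S$, define
\[
\omega_\nu(x,S)=\int\sup_{x'\in S}\ip g{x-x'}\du\nu(g).
\]
This is the first-order cost of protecting all of $S$ when the true channel is $x$. Define the \emph{cell constant}
\begin{equation}\label{Omega}
\Omega(\nu)=\inf_{n\ge1}\ \inf_{S_1,\dots,S_n}\ n^{1/d}\sum_{i=1}^n\int_{S_i}\omega_\nu(x,S_i)\du x ,
\end{equation}
where the inner infimum is over Borel partitions of $[0,1]^d$. It plays the role of Zador's constant. The next lemma evaluates it to within a factor that depends only on $d$.

\begin{lemma}\label{cell}
Let $\|z\|_\nu=\int|\ip gz|\du\nu(g)$ and $\mathcal B_\nu=\{z:\|z\|_\nu\le1\}$. Then
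\[
\frac{d}{2d+2}\,|\mathcal B_\nu|^{-1/d}\le\Omega(\nu)\le d\,|\mathcal B_\nu|^{-1/d}.
\]
In particular, $\Omega(\nu)>0$ if and only if $\|\cdot\|_\nu$ is a norm.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app-cell}.
\end{IEEEproof}

\begin{lemma}\label{finite}
The constants
\begin{equation}\label{Ck}
C_k=\left(\int_X\big(f_k(x)\,\Omega(\nu_{k,x})\big)^{\frac d{d+1}}\du x\right)^{\frac{d+1}d}
\end{equation}
are finite and strictly positive.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app-cell}.
\end{IEEEproof}

\section{Optimization of the Precoder for Fixed Codebooks}\label{fixed}

Following \cite{KY}, we use a robust precoder, which guarantees the SINR targets throughout the reported cells. Unlike \cite{KY}, we optimize the beams and the served set as well as the powers. Write $S_k(x)$ for the cell of user $k$ that contains $x$.

\begin{theorem}\label{robust}
For $\theta\to0$, consider finite partitions of $X$, one for each user, whose cells have probability at most $\theta$. Suppose that
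\begin{equation}\label{diam}
\diam S_k(x)\le C\theta(1+|x|)^2\qquad\text{for }|x|\le\theta^{-1/2}.
\end{equation}
Then, for small $\theta$, there is a feasible scheme with these partitions and
\[
\E\|V\|^2\le\Pc+\sum_k\int_{|x|\le\theta^{-1/2}}f_k(x)\,\omega_{\nu_{k,x}}(x,S_k(x))\du x+o(\theta).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app-robust}.
\end{IEEEproof}

A \emph{product codebook} quantizes $|x_k|$ and $x_k/|x_k|$ separately, with $\dot N_k$ and $\ddot N_k$ cells, so that $N_k=\dot N_k\ddot N_k$. We will use the following \emph{reference codebook of step $\theta$}. Place a magnitude threshold at each $r$ where $r/(1+r)$ or $\Pr[|x_k|\le r]$ is a multiple of $\theta$. Divide the directions into $O(\theta^{1-d})$ sets of diameter at most $\theta$. This codebook has $O(\theta^{-d})$ cells, each of probability at most $\theta$. The cell of $x$ has diameter at most $C\theta(1+|x|)^2$ whenever $\theta(1+|x|)\le1/2$.

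\section{Codebook Optimization and Asymptotic Bit Allocation Laws}\label{laws}

We begin with the converse. It allows cells that are disconnected, unbounded, or dependent on the channel phase. It also allows precoders that serve only part of a cell.

\begin{theorem}\label{converse}
Along any sequence of schemes with $\E R\to0$, every $N_k$ tends to infinity and
\[
\E R\ge\sum_k(C_k-o(1))N_k^{-1/d}.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app-converse}.
\end{IEEEproof}

The next theorem is the main result.

\begin{theorem}\label{main}
Assume A1--A3 and let $\bar C=(\prod_kC_k)^{1/K}$. As $B\to\infty$,
\begin{equation}\label{limit}
P(B)=\Pc+\big(K\bar C+o(1)\big)\,2^{-\frac B{Kd}} .
\end{equation}
Every sequence of feasible $B$-bit schemes that attains \eqref{limit} has
\begin{equation}\label{law}
B_k=\frac BK+b_k^\star+o(1),\qquad b_k^\star=d\log\frac{C_k}{\bar C}.
\end{equation}
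More generally, fix $b_1,\dots,b_K$ with sum zero and let $N_k=\lfloor2^{B/K+b_k}\rfloor$. The infimum of the power over feasible schemes of these sizes is
\begin{equation}\label{offset}
\Pc+\Big(\sum_kC_k2^{-b_k/d}+o(1)\Big)2^{-\frac B{Kd}} .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Appendix~\ref{app-main} constructs schemes that attain \eqref{offset}. The matching lower bound follows from \eqref{regret} and Theorem~\ref{converse}. Taking $b_k=b_k^\star$ gives the upper bound in \eqref{limit}.

Now take any feasible $B$-bit schemes whose power tends to $\Pc$, and put $t_k=(C_k/\bar C)N_k^{-1/d}2^{B/(Kd)}$. Then $\prod_kt_k\ge1$. By \eqref{regret} and Theorem~\ref{converse}, the excess power is at least $(1-o(1))\bar C2^{-B/(Kd)}\sum_kt_k$. The arithmetic-geometric mean inequality gives $\sum_kt_k\ge K$, which proves \eqref{limit}. If \eqref{limit} is attained, then $\sum_kt_k\to K$. This forces every $t_k\to1$, which is \eqref{law}.
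\end{IEEEproof}

For real channels with $K=M$, the exponent $B/M^2$ of \cite{KY} is therefore the best possible, and it holds relative to the true optimum. The magnitude-direction split of \cite{KY} also has a converse.

\begin{corollary}\label{product}
Feasible $B$-bit schemes with product codebooks can attain the power $\Pc+O(2^{-B/(Kd)})$. Every sequence of such schemes that does so has, for each $k$,
\[
\log\dot N_k=\frac B{Kd}+O(1),\qquad \log\ddot N_k=(d-1)\frac B{Kd}+O(1).
\]
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app-product}.
\end{IEEEproof}

To compare \eqref{law} with \eqref{old}, we estimate $C_k$ as a function of the targets. Put $\gh=\max_k\gamma_k$ and $\qh=\max_kq_k$.

\begin{theorem}\label{rayleigh}
Let $K=M$, and let the channel entries be independent standard Gaussians over $\F$. Fix $\tau<1$ and assume $\sum_k1/\gamma_k\le\tau$. There is $q_0=q_0(M,\tau)>0$ such that the following hold for $\qh\le q_0$, with constants depending only on $M$ and $\tau$.
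\begin{itemize}
\item[(a)] For complex channels,
\[
C_k^d\asymp\gamma_k\,\gh^{d-1}\,\qh^{-(d-1)/2}\log(1/\qh),\qquad
b_k^\star=\log\frac{\gamma_k}{\bar\gamma}+O(1).
\]
\item[(b)] For real channels with $\min_kq_k\ge\qh^4$, put $L=\log\big(\gh/(\qh\min_k\gamma_k)\big)$. Then
\[
1\lesssim\frac{C_k^d}{\gamma_k\,\gh^{d-1}\,\qh^{-(2d-1)}}\lesssim L^{d+1},\qquad
b_k^\star=\log\frac{\gamma_k}{\bar\gamma}+O(\log L).
\]
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app-rayleigh}.
\end{IEEEproof}

Two effects explain the difference from \eqref{old}. First, the expensive channel matrices are nearly singular, and dropping one user typically repairs them. The users can thus pool their outage allowances, and the largest allowance sets the scale. Second, with optimal beams the sensitivity to every user's direction is governed by $\gh$. Only the sensitivity to its magnitude is governed by its own $\gamma_k$.

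Theorem~\ref{rayleigh} does not contradict \eqref{old} as the minimizer of the surrogate objective in \cite{KY}. It does show that \eqref{old} can be far from optimal for \eqref{problem}. For example, take real channels, fixed equal SINR targets, $q_1=\qh^2$, and all other $q_k=\qh$. By \eqref{offset}, imposing \eqref{old} multiplies the leading excess power by a factor that tends to infinity as $\qh\to0$.

\section{Concluding Remarks}\label{conclusion}

Theorem~\ref{main} gives the exponent, the leading constant, and the bit allocation for the unrestricted problem, for real and complex channels and for all strictly feasible targets. It also shows that robust design over whole cells loses nothing in the leading constant.

Three limitations remain. The constant $\Omega$ is given by a variational formula, and we evaluate it only to within the factor $2d+2$. The explicit estimates of Theorem~\ref{rayleigh} cover fewer targets than Theorem~\ref{main}. Finally, $B$ tends to infinity with the targets fixed. We do not bound the rate at which the expansion becomes accurate, nor the least feasible rate, which is considered in \cite[Thm.~5]{KY}.

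\appendix

\subsection{Proofs of Lemmas \ref{beam} and \ref{prices}}\label{app-perfect}

\step{Lemma \ref{beam}.} We have
\begin{equation}\label{scale}
c_k(tV,h)+1=t^2\big(c_k(V,h)+1\big).
\end{equation}
Scaling a feasible $V$ by $t>1$ makes all constraints strict, so $p_A$ is upper semicontinuous. Lower semicontinuity and the existence of a minimizer follow from compactness.

A minimizer has $v_l\ne0$ exactly for $l\in A$. By \eqref{scale}, all constraints have positive derivative in the direction $V$, so the Karush--Kuhn--Tucker conditions hold. They give $\mu\ge0$, supported on $A$, with $Z_lv_l=0$ and $\mu_kc_k=0$. For $l\in A$ the matrix $Z_l$ is singular, which forces $\mu_l>0$. It is a positive definite matrix minus a rank-one matrix, so it is positive semidefinite with a one-dimensional kernel. For any $V'$, expansion gives
\[
\|V'\|^2=\sum_k\mu_k+\sum_k\mu_kc_k(V',h_k)+\sum_l(v_l')^*Z_lv_l' .
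\]
This proves $p_A=\sum_k\mu_k$ and \eqref{split}. It also shows that all minimizers have $c_k=0$ on $A$ and, up to phase, the same unit beams $u_l$.

Let $D$ be the $A\times A$ matrix with $D_{kk}=|h_k^*u_k|^2/\gamma_k$ and $D_{kl}=-|h_k^*u_l|^2$ for $l\neq k$. The vector $P$ of beam powers solves $DP=\mathbf1$. Hence $D\diag(P)$ is strictly diagonally dominant, and $D$ is invertible. The equations $u_l^*Z_lu_l=0$ read $D^T\mu=\mathbf1$. Thus $P$ and $\mu$ are unique, and continuity follows by compactness. For $V(s)$, keep the beams and use the powers $D^{-1}(\mathbf1+s)$.

\step{Lemma \ref{prices}.} Let $k\in A$ and $p_A<\infty$. Deleting column $k$ shows that
\begin{equation}\label{delete}
p_A\ge p_{A\setminus\{k\}}+\gamma_k/|h_k|^2 .
\end{equation}
This gives the last assertion of the lemma. Moreover, $p_A$ strictly decreases when $h_k$ is scaled by $t>1$, because the old minimizer stays feasible but has $c_k>0$.

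Fix any $\lambda\ge0$. If two sets tie for the minimum in \eqref{lagr}, some user $k$ belongs to exactly one of them. With everything else fixed, this tie occurs for at most one value of $|h_k|$. So the minimizer $A_\lambda(H)$ is almost surely unique. Dominated convergence gives $\partial\mathcal D/\partial\lambda_k=\Pr[k\notin A_\lambda]-q_k$.

A precoder with outage probabilities $q_k'$ has $\E\|V\|^2\ge\mathcal D(\lambda)+\sum_k\lambda_k(q_k-q_k')$. Hence $\Pc\ge\mathcal D$, and A3 shows that $\mathcal D\to-\infty$ at infinity. Let $\lambda$ be a maximizer. If $\lambda_k=0$, then $k\notin A_\lambda$ by \eqref{delete}, and the right derivative is $1-q_k>0$. Therefore all $\lambda_k>0$ and $\Pr[k\notin A_\lambda]=q_k$. Serving $A_\lambda$ is then feasible with average power $\mathcal D(\lambda)$, so $\Pc=\mathcal D(\lambda)$.

If $\lambda'$ is another maximizer, the same policy attains $\E\ell_{\lambda'}$, so $A_\lambda=A_{\lambda'}$ almost surely. Suppose that $\lambda_k\ne\lambda_k'$. With positive probability, $\gamma_k/|h_k|^2$ lies strictly between these numbers and all other users are too weak to be served under either price vector. On that event $A_\lambda\neq A_{\lambda'}$, a contradiction.

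\subsection{Proofs of Lemmas \ref{cell} and \ref{finite}}\label{app-cell}

\step{Lemma \ref{cell}.} Let $S$ have positive measure and centroid $m$. For each $g$,
\[
\int_S\sup_{x'\in S}\ip g{x-x'}\du x=|S|\sup_{x'\in S}\ip g{m-x'}\ge\int_S\ip g{m-x}_+\du x=\frac12\int_S|\ip g{x-m}|\du x .
\]
Integrate over $g$. If $\|\cdot\|_\nu$ is a norm, comparison with a ball of the same volume gives
\[
\int_S\|x-m\|_\nu\du x\ge\frac d{d+1}|S|^{1+1/d}|\mathcal B_\nu|^{-1/d}.
\]
The lower bound follows from $\sum_i|S_i|^{1+1/d}\ge n^{-1/d}$.

For the upper bound, take linearly independent $e_1,\dots,e_d\in\mathcal B_\nu$ and tile space by parallelepipeds with edges $te_i$. The mean of $\omega_\nu$ over a tile is $\frac t2\sum_i\|e_i\|_\nu\le dt/2$. Letting $t\to0$ gives $\Omega(\nu)\le\frac d2|\det(e_i)|^{-1/d}$. If $\mathcal B_\nu$ is unbounded, the determinant can be arbitrarily large and $\Omega(\nu)=0$. Otherwise choose the $e_i$ to maximize it. Cramer's rule then gives $\mathcal B_\nu\subset\{\sum_it_ie_i:|t_i|\le1\}$, so $|\det(e_i)|\ge2^{-d}|\mathcal B_\nu|$.

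\step{Lemma \ref{finite}.} Write $H=(x,y)$, where $x=x_k$ and $y$ collects the other channels. For almost every $x_0$, the point $(x_0,y)$ is regular for almost every $y$. At such $x_0$, dominated convergence gives
\begin{equation}\label{cont}
\E_y|g_k(x,y)-g_k(x_0,y)|\to0\qquad\text{as }x\to x_0 .
\end{equation}
So $x\mapsto\Omega(\nu_{k,x})$ is upper semicontinuous almost everywhere, and is measurable. It is at most $C|x|$. By H\"older's inequality,
\begin{equation}\label{moment}
\int\big(f_k(1+|x|)\big)^{\frac d{d+1}}\le\Big(\int f_k(1+|x|)^3\Big)^{\frac d{d+1}}\Big(\int(1+|x|)^{-2d}\Big)^{\frac1{d+1}}<\infty .
\end{equation}
Thus $C_k<\infty$.

For positivity, fix $l\ne k$ and let $|x|$ be large. Consider the $y$ for which $h_l$ is large, its angle with $x$ lies in $(\pi/6,\pi/3)$, and the remaining users are too weak to be served. This is a nonempty open set. On it $p_{\{k,l\}}<\min(\lambda_k,\lambda_l)$, so $A(H)=\{k,l\}$. By \eqref{kkt},
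\[
v_k\propto(I+\mu_lh_lh_l^*)^{-1}x,\qquad v_l\propto(I+\mu_kxx^*)^{-1}h_l .
\]
Expand in the basis $x,h_l$. In both $v_kv_k^*x$ and $-v_lv_l^*x$, the coefficient of $h_l$ is a negative multiple of $h_l^*x\ne0$. Hence $G_k=ax/|x|+G^\perp$, with $a=2\mu_k/|x|>0$ and $0\ne G^\perp\perp x$.

Suppose that $\|z\|_{\nu_{k,x}}=0$ for some $z\in\R^d$. By A2 and continuity, $\ip{G_k}z=0$ throughout the open set. Applying to $y$ a unitary map that fixes $x$ (an orthogonal map if $\F=\R$) rotates $G^\perp$ arbitrarily within $x^\perp$. It follows that $\ip xz=0$ and that $z$ is orthogonal to $x^\perp$. Since $z$ has a real first entry and $x$ a positive one, $z=0$. Lemma~\ref{cell} now gives $\Omega(\nu_{k,x})>0$ for all large $x$.

\subsection{Proof of Theorem \ref{robust}}\label{app-robust}

Let $\tilde p_A(H)$ be the least power that serves each $k\in A$ at every point of $S_k(x_k)$. It depends only on the cell indices. Define $\tilde\ell_{\lambda'}$ as in \eqref{lagr}, with $\tilde p_A$ in place of $p_A$.

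\step{Step 1: A uniform estimate.} Put $t=\theta\sum_k(1+|x_k|)^3$. For $\lambda'$ in a bounded set,
\begin{equation}\label{dom}
0\le\tilde\ell_{\lambda'}-\ell_{\lambda'}\le Ct .
\end{equation}
The difference is at most $\sum_k\lambda_k'$, so we may assume that $t$ is small. Then \eqref{diam} applies to every user. A precoder $V$ attaining $\ell_{\lambda'}(H)$ has bounded norm, so each of its served users has $c_k\ge-Ct$ throughout its cell. By \eqref{scale}, $V/\sqrt{1-Ct}$ serves these users throughout their cells. This proves \eqref{dom}.

\step{Step 2: A pointwise estimate.} Let $\lambda^\theta\to\lambda$, and fix a regular $H$. For small $\theta$, the set $A(H)$ is also the minimizer for $\lambda^\theta$. Use $V(s)$ from Lemma~\ref{beam} with
\[
s_k=\sup_{x'\in S_k(x_k)}\ip{\nabla_hc_k(V,x_k)}{x_k-x'}+C'\theta^2 .
\]
We have $V(s)-V=O(\theta)$. Hence, for $x'\in S_k(x_k)$,
\[
c_k(V(s),x')=s_k+\ip{\nabla_hc_k(V,x_k)}{x'-x_k}+O(\theta^2).
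\]
The last constant is independent of $C'$ once $C'\theta\le1$, so a large $C'=C'(H)$ makes this nonnegative. Therefore
\[
\tilde\ell_{\lambda^\theta}-\ell_{\lambda^\theta}\le\sum_k\sup_{x'\in S_k(x_k)}\ip{g_k}{x_k-x'}+O_H(\theta^2).
\]
Multiply the $k$th summand by $\mathbf1[|x_k|\le\theta^{-1/2}]$, which equals one for small $\theta$, and subtract the sum from the left side. The positive part of the difference is $o(\theta)$ pointwise and is at most $Ct$ by \eqref{dom}. By A2 and dominated convergence,
\begin{equation}\label{gap}
\E(\tilde\ell_{\lambda^\theta}-\ell_{\lambda^\theta})\le J_\theta+o(\theta),
\end{equation}
where $J_\theta$ is the sum of integrals in the theorem.

\step{Step 3: The outage constraints.} For each tuple of cells, choose a probability distribution on the sets $A$ with $\tilde p_A<\infty$. Minimize the mean of $\tilde p_A$ subject to $\Pr[k\notin A]\le q_k-K\theta^2$. This is a finite linear program, with dual function
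\[
\mathcal D_\theta(\lambda')=\E\tilde\ell_{\lambda'}-\sum_k\lambda_k'(q_k-K\theta^2).
\]
By \eqref{dom}, these concave functions converge to $\mathcal D$ uniformly on bounded sets. Since $\mathcal D$ has a unique maximizer, $\mathcal D_\theta$ has a maximizer $\lambda^\theta$ for small $\theta$, and $\lambda^\theta\to\lambda$. By linear programming duality, the program is feasible and its value is
\[
\mathcal D_\theta(\lambda^\theta)=\mathcal D(\lambda^\theta)+\E(\tilde\ell_{\lambda^\theta}-\ell_{\lambda^\theta})+O(\theta^2)\le\Pc+J_\theta+o(\theta).
\]
Only $K$ constraints couple the tuples, so a basic optimal solution randomizes on at most $K$ tuples. Set $V=0$ on these. Each has probability at most $\theta^K\le\theta^2$. The resulting deterministic scheme is feasible and uses no more power.

\subsection{Proof of Theorem \ref{converse}}\label{app-converse}

\step{Step 1: Reduction to one user.} Keep the precoder map fixed, and let user $k$ send an index that minimizes the conditional expected regret given $h_k$. This index can be chosen as a function of $x_k$. Making this change for each user in turn increases neither $\E R$ nor any $N_k$. So we may assume that all cells are subsets of $X$.

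Put $R_k=\mu_k(H)c_k(V,x_k)$ if $H$ is regular and $V$ serves exactly the set $A(H)$. Put $R_k=0$ otherwise. Then $R_k\ge0$, and $R\ge\sum_kR_k$ by \eqref{split}. It suffices to prove that
\begin{equation}\label{goal}
\liminf N^{1/d}\,\E R_k\ge C_k\qquad\text{whenever }N\ge N_k\text{ and }N\to\infty .
\end{equation}
Indeed, if $N_k$ were bounded along a subsequence, $N$ could grow so slowly that $N^{1/d}\E R\to0$, contradicting $C_k>0$.

Fix $k$. Write $H=(x,y)$ as before, $f=f_k$, $g=g_k$, and $\Phi(x)=(f(x)\Omega(\nu_{k,x}))^{d/(d+1)}$. Let $V(x,y)$ and $R(x,y)$ be the precoder and regret of the scheme. For fixed $y$, the precoder is constant on each cell of user $k$.

\step{Step 2: Stability.} Suppose that $H_n\to H$ with $H$ regular, and that $R(V_n,H_n)\to0$. Then $V_n$ is bounded. Along any subsequence on which $V_n$ converges and serves a fixed set $A$, the limit $V$ serves $A$ at $H$, and $\|V\|^2+\sum_{l\notin A}\lambda_l=\ell_\lambda(H)$. Hence $A=A(H)$ and $V$ is optimal. Thus $V_n$ eventually serves exactly $A(H)=A(H_n)$, and it converges to the optimal precoder up to column phases.

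\step{Step 3: A local bound.} Call $x_0$ \emph{admissible} if the following hold: $\Phi(x_0)>0$; $|x_0|^2>\gamma_k/\lambda_k$; $(x_0,y)$ is regular for almost every $y$; and $x_0$ is a Lebesgue point of $f$ and $\Phi$. Almost every point with $\Phi>0$ is admissible. Fix such a point and $\varepsilon>0$, and write $\nu=\nu_{k,x_0}$.

We claim that every sufficiently small closed cube $U$ centered at $x_0$ has the following property. If $n\to\infty$ along the sequence, and at most $n$ cells cover $U$ up to a set of measure $o(1)$, then
\begin{equation}\label{local}
\liminf n^{1/d}\,\E[R_k;\,x\in U]\ge(1-\varepsilon)f(x_0)\,\Omega(\nu)\,|U|^{1+1/d}.
\end{equation}
In this step the constants $C$ depend on $x_0$, but not on the parameters $\eta,\delta,T$ introduced below.

Take a compact set $\mathcal Y$ of probability at least $1-\eta$ such that $(x_0,y)$ is regular for all $y\in\mathcal Y$. By Step 2 and compactness, there is $\rho>0$ with the following property. If $y\in\mathcal Y$, $|x-x_0|\le\rho$, and $R(V,(x,y))\le\rho$, then $(x,y)$ is regular, $V$ serves exactly $A(x,y)=A(x_0,y)$, and
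\begin{equation}\label{stable}
\mu_k(x,y)\ge(1-\eta)\mu_k(x_0,y),\qquad
\sup_{|z-x_0|\le\rho}\big|\mu_k(x_0,y)\nabla c_k(V,z)-g(x_0,y)\big|\le\eta .
\end{equation}
The gradient here is taken in $\R^d$. Let $U$ lie within distance $\rho$ of $x_0$. Let it also be so small that $f\ge(1-\eta)f(x_0)$ outside a subset of measure $\eta|U|$.

Up to a null set, divide $\mathcal Y$ into finitely many sets $\mathcal Y_j$, of probabilities $\pi_j>0$, on each of which $g(x_0,\cdot)$ varies by at most $\eta$. Put
\[
\varphi(y)=\int_Uf(x)R_k(x,y)\du x,\qquad \psi(y)=\int_Xf(x)R(x,y)\du x ,
\]
and let $\bar\varphi_j,\bar\psi_j$ be their conditional means on $\mathcal Y_j$. For each scheme, choose $y_j\in\mathcal Y_j$ with $\varphi(y_j)/\bar\varphi_j+\eta\psi(y_j)/\bar\psi_j\le1+\eta$, reading $0/0$ as $0$. Such a point exists by averaging. Then
\[
\sum_j\pi_j\varphi(y_j)\le(1+\eta)\E[R_k;\,x\in U],\qquad \psi(y_j)\to0 .
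\]

Let $\mathcal G$ be the set of $x\in U$ that lie in the $n$ given cells and satisfy $f(x)\ge(1-\eta)f(x_0)$ and $R(x,y_j)\le\rho$ for all $j$. By Markov's inequality, eventually $|U\setminus\mathcal G|\le2\eta|U|$. On $\mathcal G$ define
\[
r_j(x)=\mu_k(x_0,y_j)\,c_k(V(x,y_j),x)\ge0,\qquad r=\sum_j\pi_jr_j .
\]
The first inequality in \eqref{stable} gives
\begin{equation}\label{rint}
(1-\eta)^2f(x_0)\int_{\mathcal G}r\du x\le(1+\eta)\E[R_k;\,x\in U].
\end{equation}

If $x,x'\in\mathcal G$ lie in the same cell, they use the same precoders. The second inequality in \eqref{stable} then gives
\[
\big|r_j(x)-r_j(x')-\ip{g(x_0,y_j)}{x-x'}\big|\le\eta|x-x'| .
\]
Use $r_j\ge0$ and average over $j$. For any subset $S$ of $\mathcal G$ within one cell, and any $x,x'\in S$, we obtain
\begin{equation}\label{omegabound}
\omega_\nu(x,S)\le r(x)+C\eta\diam S,\qquad
\|x-x'\|_\nu\le r(x)+r(x')+C\eta|x-x'| .
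\end{equation}
By Lemma~\ref{cell}, $\|\cdot\|_\nu$ is a norm. For small $\eta$ we therefore have
\begin{equation}\label{small}
|x-x'|\le C\big(r(x)+r(x')\big).
\end{equation}

Put $\sigma=(|U|/n)^{1/d}$ and $m=|U|^{-1}\int_{\mathcal G}r$. We show that eventually $m\ge(1-\varepsilon/2)\Omega(\nu)\sigma$. We may assume $m\le\Omega(\nu)\sigma$. Remove from $\mathcal G$ the points with $r>T\sigma$, which have measure at most $\Omega(\nu)|U|/T$. By \eqref{small}, the cells cut what is left into at most $n$ sets of diameter at most $CT\sigma$. Partition the rest of $U$ by a grid of at most $\delta n$ cubes of diameter at most $C\delta^{-1/d}\sigma$.

This is a partition of $U$ into at most $(1+\delta)n$ sets. Rescaling \eqref{Omega} and using \eqref{omegabound}, we get
\[
(1+\delta)^{-1/d}\,\Omega(\nu)\le\frac m\sigma+C\eta T+C\delta^{-1/d}\Big(2\eta+\frac{\Omega(\nu)}T\Big).
\]
Choose first $\delta$ small, then $T$ large, and then $\eta$ small. These choices depend only on $x_0$ and $\varepsilon$, so they can be made before $U$ is chosen. They give the bound on $m$, and \eqref{local} follows from \eqref{rint}.

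\step{Step 4: Counting the cells.} By the Vitali covering theorem, there are finitely many disjoint closed cubes $U\subset X\cap\{|x|^2>\gamma_k/\lambda_k\}$, with admissible centers $x_U$, that satisfy the claim of Step 3 and
\[
\sum_U\Phi(x_U)|U|\ge(1-\varepsilon)\int_X\Phi .
\]
We must show that a cell cannot be useful in two different cubes.

Let $\mathcal Y_0$ be the event that $|h_l|^2<\gamma_l/\Lambda$ for all $l\ne k$. It has positive probability. For $y\in\mathcal Y_0$ and $x$ in one of the cubes, $A(x,y)=\{k\}$. A precoder that serves any other set has regret at least $\lambda_k-\gamma_k/|x|^2$, which is bounded away from zero. A precoder that serves exactly $\{k\}$ has
\[
|x^*v_k|^2\ge\gamma_k,\qquad |v_k|^2\le\gamma_k/|x|^2+R .
\]
Its column $v_k$ is then within $\sqrt R$ of a unit scalar multiple of $\sqrt{\gamma_k}\,x/|x|^2$. The cubes are disjoint compact subsets of $X$. So there is $\rho_0>0$ such that no precoder has regret at most $\rho_0$ at both $(x,y)$ and $(x',y)$, when $y\in\mathcal Y_0$ and $x,x'$ lie in different cubes.

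For each scheme choose $y_0\in\mathcal Y_0$ with $\psi(y_0)\le\E R/\Pr(\mathcal Y_0)\to0$. Discard the points of the cubes at which $R(x,y_0)>\rho_0$. They have probability $o(1)$, and hence measure $o(1)$, because $f>0$ almost everywhere. Each cell now meets at most one cube. We can therefore apply \eqref{local} with integers $n_U\to\infty$ satisfying $\sum_Un_U\le(1+\varepsilon)N$. By H\"older's inequality, eventually
\[
\E R_k\ge(1-2\varepsilon)\sum_U\big(\Phi(x_U)|U|\big)^{\frac{d+1}d}n_U^{-1/d}
\ge(1-2\varepsilon)\Big(\sum_U\Phi(x_U)|U|\Big)^{\frac{d+1}d}\big((1+\varepsilon)N\big)^{-1/d}.
\]
Letting $\varepsilon\to0$ proves \eqref{goal}.

\subsection{Proof of Achievability in Theorem \ref{main}}\label{app-main}

Put $\theta=2^{-B/(Kd)}$. Fix a user, write $N=N_k\asymp\theta^{-d}$ and $f=f_k$, and fix $0<\varepsilon<1$. Let $\Phi_\varepsilon(x)=\big(f(x)(\Omega(\nu_{k,x})+\varepsilon)\big)^{d/(d+1)}$. By \eqref{moment} it is integrable, and $\int\Phi_\varepsilon\to C_k^{d/(d+1)}$ as $\varepsilon\to0$.

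For almost every $x_0$, choose a partition of $[0,1]^d$ into $m=m(x_0)$ sets that comes within $\varepsilon/2$ of the infimum \eqref{Omega} for $\nu_{k,x_0}$. Call it the \emph{pattern} of $x_0$. By \eqref{cont} and the Lebesgue differentiation theorem, all small cubes $U$ centered at $x_0$ satisfy
\[
\sup_{x\in U}\E_y|g_k(x,y)-g_k(x_0,y)|\le\frac{\varepsilon}{2\sqrt d\,m^{1/d}},\qquad
a_U^{\frac d{d+1}}\le(1+\varepsilon)\int_U\Phi_\varepsilon ,
\]
where $a_U=|U|^{1/d}\big(\Omega(\nu_{k,x_0})+\varepsilon\big)\int_Uf$. By the Vitali theorem, choose finitely many disjoint cubes of this kind such that the integral of $f(x)(1+|x|)^3$ outside them is at most $\varepsilon^2$.

Divide each $U$ into $t^d$ equal subcubes and put a scaled copy of its pattern in each. This gives $n_U=mt^d$ cells. Replacing $\nu_{k,x}$ by $\nu_{k,x_0}$ changes $\omega$ by at most $(\varepsilon/2)(|U|/n_U)^{1/d}$. After this replacement, $t\,\omega$ is a fixed bounded periodic function evaluated at scale $1/t$. Its integral against $f$ converges to its mean times $\int_Uf$. Therefore
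\[
\int_Uf(x)\,\omega_{\nu_{k,x}}(x,S_k(x))\du x\le(a_U+o(1))\,n_U^{-1/d}.
\]
Choose the integers $t$ so that $n_U\sim Na_U^{d/(d+1)}/\sum_{U'}a_{U'}^{d/(d+1)}$. The total contribution of the cubes is then at most
\[
\Big((1+\varepsilon)\int\Phi_\varepsilon+o(1)\Big)^{\frac{d+1}d}N^{-1/d}.
\]

Outside the cubes use a reference codebook with at most $\varepsilon N$ cells and step $C(\varepsilon N)^{-1/d}$. For $|x|\le\theta^{-1/2}$ its cost is at most $C(\varepsilon N)^{-1/d}(1+|x|)^3$, with $C$ independent of $\varepsilon$. Its total contribution is at most $C\varepsilon N^{-1/d}$.

Finally, split every cell into pieces of probability at most $\theta$. This adds at most $1/\theta=o(N)$ cells and cannot increase $\omega$. The partition has at most $(1+2\varepsilon)N$ cells for large $B$, and it satisfies \eqref{diam} for fixed $\varepsilon$. Run this construction with $N/(1+2\varepsilon)$ in place of $N$ for every user, and apply Theorem~\ref{robust}. Letting $B\to\infty$ and then $\varepsilon\to0$ gives the upper bound in \eqref{offset}.

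\subsection{Proof of Corollary \ref{product}}\label{app-product}

For achievability, apply Theorem~\ref{robust} to reference codebooks of step $\theta=C2^{-B/(Kd)}$.

For necessity, apply Step 3 of Appendix~\ref{app-converse} to one fixed cube $U$, using all cells of user $k$. Product cells already depend only on $x_k$. By \eqref{regret}, \eqref{rint}, \eqref{small}, and Markov's inequality, there is a subset of $U$ of measure at least $|U|/4$ that meets each cell in a set of diameter at most $\delta=C2^{-B/(Kd)}$.

Use polar coordinates, and consider the cell with magnitude set $I$ and direction set $J$. Its intersection with this subset has measure at most $C\delta$ times the spherical measure of $J$. It also has measure at most $C\delta^{d-1}|I\cap[0,C]|$. Summing each bound over all cells gives $\dot N_k\delta\gtrsim1$ and $\ddot N_k\delta^{d-1}\gtrsim1$. These hold for all $k$, and $\prod_k\dot N_k\ddot N_k\le2^B$. The matching upper bounds follow.

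\subsection{Proof of Theorem \ref{rayleigh}}\label{app-rayleigh}

All constants here depend only on $M$ and $\tau$. It is enough to estimate $C_k^d$, since the formulas for $b_k^\star$ then follow from \eqref{law}.

\step{Step 1: Comparison with zero-forcing.} Let $H_A$ be the matrix of the channels in $A$, and let $w_l^A$ be the columns of $W=H_A(H_A^*H_A)^{-1}$. Take $V$ and $\mu$ optimal for $A$, define $G_k$ by \eqref{sens}, and put $Q=VV^*$. For $k\in A$ we claim that
\begin{equation}\label{zf}
\mu_k\asymp\gamma_k|w_k^A|^2,\qquad G_k=2Qw_k^A,\qquad Q\succeq c\sum_{l\in A}\gamma_lw_l^A(w_l^A)^* .
\end{equation}

Let $\Pi=\diag(\mu)^{1/2}H_A^*H_A\diag(\mu)^{1/2}$ and $E=(I+\Pi)^{-1}$, with indices in $A$. By \eqref{kkt}, $\mu_kh_k^*(I+\sum_j\mu_jh_jh_j^*)^{-1}h_k=\gamma_k/(1+\gamma_k)$. The left side equals $1-E_{kk}$, so $E_{kk}=1/(1+\gamma_k)$ and $\operatorname{tr}E\le\tau$. Hence $\Pi^{-1}=E(I-E)^{-1}$ lies between $E$ and $E/(1-\tau)$. Its $k$th diagonal entry is $|w_k^A|^2/\mu_k$. Since $\gamma_k>1$, the first claim follows.

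Multiplying $Z_lv_l=0$ by $v_l^*$ and summing over $l$ gives $2Q=\sum_jh_jG_j^*$. Taking adjoints and applying the result to $w_k^A$ gives the second claim.

The beams lie in the span of $H_A$, so, omitting zero columns, $V=W(H_A^*V)$. Write $H_A^*V=\Delta(I+F)$, with $\Delta$ diagonal and $F$ zero on the diagonal. The SINR constraints give $|\Delta_{kk}|^2\ge\gamma_k$ and $\|F\|^2\le\sum_k1/\gamma_k\le\tau$. Thus $Q\succeq(1-\sqrt\tau)^2W\diag(\gamma)W^*$, which is the third claim.

We drop the superscript when $A=[M]$, and write $-i$ for $[M]\setminus\{i\}$. Decompose $h_i=\sum_{l\ne i}\alpha_lh_l+\xi u$, where $u$ is a unit normal to the span of $H_{-i}$, chosen as a function of $H_{-i}$. The scalar $\xi$ is standard Gaussian and independent of $(H_{-i},\alpha)$. For $l\ne i$,
\begin{equation}\label{schur}
\alpha_l=(w_l^{-i})^*h_i,\qquad w_i=u/\xi^*,\qquad w_l=w_l^{-i}-\alpha_l^*w_i .
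\end{equation}
Put $\alpha_i=1$. Projecting the optimal beams for $[M]$ onto the span of $H_{-i}$ leaves the other users' SINRs unchanged and saves the power $u^*Qu$. By \eqref{zf},
\begin{equation}\label{saving}
p_{[M]}-p_{-i}\ge u^*Qu\gtrsim\sum_l\gamma_l|u^*w_l|^2=\sum_l\gamma_l|\alpha_l|^2/|\xi|^2 .
\end{equation}
If $A(H)=[M]$, the left side is at most $\lambda_i$.

Finally, let $S_i=\max_{l\ne i}|w_l^{-i}|$. Then $|w_l^A|\le S_i$ whenever $i\notin A$. The number $1/|w_l^A|$ is the distance from $h_l$ to the span of the other channels in $A$. It is the length of a Gaussian vector in $\F^{M-|A|+1}$. Hence
\begin{equation}\label{tails}
\Pr[|w_l|>s]\lesssim s^{-\beta},\qquad\Pr[S_i>s]\lesssim s^{-2\beta}.
\end{equation}

\step{Step 2: Reduction to two moments.} Let $G_k^\perp$ be the part of $G_k$ orthogonal to $h_k$, now with $A=A(H)$. Define
\[
a(x)=\E[2\mu_k/|x|\mid x_k=x],\qquad b(x)=\E[|G_k^\perp|\mid x_k=x].
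\]
The conditional law is invariant under the unitary maps that fix $x$, including the one that negates $x^\perp$. Therefore
\[
\|z\|_{\nu_{k,x}}\asymp a(x)|\ip{x/|x|}z|+b(x)|z^\perp| ,
\]
where $z^\perp$ is the projection of $z$ on $x^\perp$. The map $z\mapsto(\ip{x/|x|}z,z^\perp)$ on $\R^d$ has Jacobian $(x^{(1)}/|x|)^{\beta-1}$, where $x^{(1)}$ is the first entry of $x$. Lemma~\ref{cell} gives
\begin{equation}\label{ab}
\Omega(\nu_{k,x})^d\asymp(x^{(1)}/|x|)^{\beta-1}a(x)\,b(x)^{d-1}.
\end{equation}
The function $|x|^{-1}(1+|x|)^{-d}$ is integrable on $\R^d$. Applying H\"older's inequality to \eqref{Ck} with this weight gives
\begin{equation}\label{moments}
C_k^d\lesssim\E\big[\mu_k(1+|h_k|)^d\big]\,\big(\E|G_k|\big)^{d-1}.
\end{equation}

\step{Step 3: The smallest price and the lower bound.} Let $j$ minimize $\lambda_j$. The event $A(H)\ne[M]$ has probability between $\qh$ and $M\qh$. On this event $p_{[M]}\ge\lambda_j$. By \eqref{zf} and \eqref{tails}, $\qh\lesssim(\gh/\lambda_j)^{\beta/2}$.

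Condition on $x_k=x$ with $1\le|x|\le2$, and use \eqref{schur} with some $i\ne k$. Let $\mathcal E$ be the event that the singular values of $H_{-i}$ lie in $[1/2,3]$ and that $1\le|\alpha_l|\le2$ for all $l$. It has conditional probability at least $c$ and is independent of $\xi$. Fix a small constant $\xi_0$. On $\mathcal E\cap\{|\xi|\le\xi_0\}$, \eqref{schur} gives
\[
|w_l^*w_m|\asymp|\xi|^{-2}\qquad\text{for all }l,m .
\]
Thus $p_{[M]}\asymp\gh|\xi|^{-2}$. Also, \eqref{saving} for user $j$, whose normal is parallel to $w_j$, gives $p_{[M]}-p_{-j}\gtrsim\gh|\xi|^{-2}$. So some user is dropped on $\mathcal E$ when $|\xi|\le c\min(1,(\gh/\lambda_j)^{1/2})$. This yields $\qh\gtrsim\min(1,(\gh/\lambda_j)^{\beta/2})$. For small $q_0$ we conclude that
\begin{equation}\label{lambda}
\lambda_j\asymp\gh\,\qh^{-2/\beta}.
\end{equation}

On $\mathcal E\cap\{C\qh^{1/\beta}\le|\xi|\le\xi_0\}$ we have $p_{[M]}<\lambda_j$, so all users are served. There \eqref{zf} gives
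\[
\mu_k\asymp\gamma_k|\xi|^{-2},\qquad |G_k|\ge2w_k^*Qw_k/|w_k|\gtrsim\gh|\xi|^{-3}.
\]
The radial part of $G_k$ is $O(\gh|\xi|^{-2})$. Hence $|G_k^\perp|\gtrsim\gh|\xi|^{-3}$ if $\xi_0$ is small enough. Integrating over $\xi$ gives
\[
\begin{array}{lll}
a(x)\gtrsim\gamma_k\log(1/\qh),& b(x)\gtrsim\gh\,\qh^{-1/2}&\quad(\F=\mathbb C),\\[2pt]
a(x)\gtrsim\gamma_k\,\qh^{-1},& b(x)\gtrsim\gh\,\qh^{-2}&\quad(\F=\R).
\end{array}
\]
Insert these in \eqref{ab}, and integrate in \eqref{Ck} over $1\le|x|\le2$, $x^{(1)}\ge1/2$. This proves both lower bounds.

\step{Step 4: Pointwise upper bounds.} Number the users so that $\gamma_1=\gh$, put $\varrho=1+\|H\|$, and use \eqref{schur} with $i=j$. Let $\zeta$ be the component of $h_j$ along $w_1^{-j}/|w_1^{-j}|$. If $j=1$, use instead the direction of $h_2$. The variables $S_j,\zeta,\xi$ are independent, and $\zeta$ is standard Gaussian. Since $|w_l^{-j}|\ge1/|h_l|$, we have $|\alpha_1|\ge|\zeta|/\varrho$ and $|\alpha_l|\le\varrho S_j$ for all $l$.

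If $A(H)=[M]$, then \eqref{saving} and \eqref{lambda} give $|\xi|\gtrsim\qh^{1/\beta}|\alpha_1|$. Put $Y=(|\xi|+\qh^{1/\beta}|\zeta|)^{-1}$. Then $1/|\xi|\lesssim\varrho Y$ and $1\lesssim\varrho Y$, so \eqref{schur} yields
\begin{equation}\label{wbound}
\max_l|w_l|\lesssim\varrho^2S_jY\qquad\text{on }\{A(H)=[M]\}.
\end{equation}
By independence,
\begin{equation}\label{Ytail}
\Pr[Y>s]\lesssim\min\big(s^{-\beta},\,s^{-2\beta}/\qh\big).
\end{equation}
Any fixed power of $\varrho$ times the Gaussian density is at most a constant times the Gaussian density of twice the variance. The independence statements and the bounds \eqref{tails} and \eqref{Ytail} also hold for that density. We may therefore ignore powers of $\varrho$ when bounding expectations, including the weight in \eqref{moments}. We also use $|G_k|\le2p_A|w_k^A|$, which follows from \eqref{zf}.

\step{Step 5: Complex channels.} Here \eqref{tails} and \eqref{Ytail} give
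\[
\E S_i^3\lesssim1,\qquad\E Y^2\lesssim\log(1/\qh),\qquad\E Y^3\lesssim\qh^{-1/2}.
\]
If some user $i$ is dropped, then $\mu_k\lesssim\gamma_kS_i^2$ and $|G_k|\lesssim\gh S_i^3$. If no user is dropped, then \eqref{wbound} gives $\mu_k\lesssim\gamma_k\varrho^4S_j^2Y^2$ and $|G_k|\lesssim\gh\varrho^6S_j^3Y^3$. The two moments in \eqref{moments} are thus $O(\gamma_k\log(1/\qh))$ and $O(\gh\,\qh^{-1/2})$. This proves (a).

\step{Step 6: Real channels.} If a user $l\ne j$ is dropped, then $\lambda_l\le\ell_\lambda(H)\le\lambda_j+p_{-j}$. Since $p_{-j}\lesssim\gh S_j^2$, \eqref{tails} gives $\lambda_l\le\lambda_j+C\gh/q_l$. The hypothesis $q_l\ge\qh^4$ and \eqref{lambda} now give $\Lambda\lesssim\gh\,\qh^{-4}$.

The served set $A$ always has $p_A\le\Lambda$. By \eqref{zf},
\[
|w_l^A|\le T:=C(\gh/\min_m\gamma_m)^{1/2}\,\qh^{-2},\qquad\log T\lesssim L .
\]
Integrating the tails \eqref{tails} and \eqref{Ytail} gives
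\begin{gather*}
\E S_i\lesssim1,\qquad\E\min(S_i,T)^2\lesssim L,\qquad\E\big[S_i\min(S_i^2,\qh^{-4})\big]\lesssim\qh^{-2},\\
\E Y\lesssim L,\qquad\E\min(Y,T)^2\lesssim L/\qh .
\end{gather*}
If some user $i$ is dropped, then
\[
\mu_k\lesssim\gamma_k\min(S_i,T)^2,\qquad|G_k|\lesssim\gh\,S_i\min(S_i^2,\qh^{-4}).
\]
If no user is dropped, then $S_j\le T$ and $Y\le|w_j|\le T$. Also $p_{[M]}\le\lambda_j+p_{-j}$ and $p_{-j}\le\Lambda$. So \eqref{wbound} gives
\[
\mu_k\lesssim\gamma_k\varrho^4\min(S_j,T)^2\min(Y,T)^2,\qquad
|G_k|\lesssim\gh\big(\qh^{-2}+\min(S_j^2,\qh^{-4})\big)\varrho^2S_jY .
\]
By the independence of $S_j$ and $Y$, the two moments in \eqref{moments} are $O(\gamma_kL^2/\qh)$ and $O(\gh L/\qh^2)$. This proves (b).

\end{document}
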